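# Einstein metrics and harmonic sections without flatness, ellipticity or an energy functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lübke proved that a flat bundle on a compact Hermitian manifold has an Einstein metric if and only if it is polystable. We prove this for every connection, flat or not, and for every diffusion operator of Hörmander type with horizontal drift. We also compute the infimum of the error in the Einstein equation and describe the heat flow in the polystable and unstable cases. These results follow from a theorem on bundles whose fibre is any Hadamard manifold. That theorem also gives a necessary and sufficient condition in the Jost–Yau existence problem for Hermitian harmonic maps, and the Eells–Sampson theorem on all closed sub-Riemannian manifolds.

## 1. Results

### 1.1 Previous work

Lübke's equation $i\Lambda_gG_h=c\cdot\mathrm{id}$ is a harmonic map equation for the operator $i\Lambda_g\partial\bar\partial$. In general this operator is not symmetric, so there is no energy to minimise. The best results I know on closed manifolds are the following.

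* **Flat connections, Laplace–Beltrami operator.** A harmonic metric exists exactly for semisimple connections (Donaldson [Dn], Corlette [Co]). Labourie [La] extended the existence theorem to reductive actions on Hadamard manifolds.
* **Flat connections, non-symmetric operators.** Existence is equivalent to slope polystability on Hermitian manifolds (Lübke [Lü]) and on special affine manifolds (Loftin [Lo], Biswas–Loftin [BL]). Pan–Zhang–Zhang [PZZ] proved existence for irreducible projectively flat connections on Hermitian manifolds. See [GSZ] for a noncompact version.
* **Arbitrary connections, Laplace–Beltrami operator.** Existence is equivalent to semisimplicity (Wu–Zhang [WZ]).
* **Maps to a closed nonpositively curved manifold $N$.** Jost–Yau [JY] and Jost–Şimşir [JS] construct Hermitian and affine harmonic maps, provided no map $f$ in the homotopy class has a nonzero parallel section of $f^*TN$. They show that existence can fail otherwise.
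* **Subelliptic operators.** Dong [Do] proved long-time existence of the subelliptic harmonic map flow into such $N$. He proved convergence for structures of step two and for those coming from tense Riemannian foliations.

### 1.2 Vector bundles

Throughout, $M$ is a closed connected manifold and
$$L=\sum_{i=1}^k\,(X_i^2+a_iX_i).$$
Here the $a_i$ are smooth real functions, and the $X_i$ are smooth vector fields which, with their iterated brackets, span $TM$. Up to sign, this includes every real second-order elliptic operator that kills constants, for example $i\Lambda_g\partial\bar\partial$. It also includes every sub-Laplacian of a bracket-generating distribution.

There is a unique probability measure $m$ with $\int Lf\,dm=0$ for all $f$. All integrals over $M$ and all norms $\|\cdot\|_p$ refer to $m$. For a real 1-form $\beta$ put
$$\delta\beta=\sum_i(X_i+a_i)\big(\beta(X_i)\big),\qquad \mathfrak a(\beta)=\int\delta\beta .$$
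Since $\delta\,df=Lf$, the functional $\mathfrak a$ vanishes on exact forms.

Let $E$ be a real or complex vector bundle of rank $n$ with **any** connection $D$. A metric $h$ gives a splitting $D=\nabla^h+\Theta_h$, with $\nabla^h$ metric and $\Theta_h$ self-adjoint. Put
$$K_h=-\sum_i(\nabla^h_{X_i}+a_i)\big(\Theta_h(X_i)\big).$$
Call $h$ *Einstein* if $K_h$ is a constant multiple of the identity.

A subbundle $F$ is *invariant* if it is preserved by all $D_{X_i}$. For elliptic $L$ this means $D$-invariant. With $\pi_F$ the orthogonal projection, set
$$\deg F=\mathfrak a\big(\operatorname{tr}(\pi_F\Theta_h)\big),\qquad \mu(F)=\deg F/\operatorname{rk}F.$$
These numbers do not depend on $h$. The bundle is *stable* (*semistable*) if $\mu(F)<\mu(E)$ (respectively $\le$) for all proper nonzero invariant $F$. It is *polystable* if it is a direct sum of stable invariant subbundles of equal slope. Let $\mu_1\ge\dots\ge\mu_n$ be its Harder–Narasimhan slopes, with multiplicity.

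**Theorem A.**

1. $E$ has an Einstein metric if and only if it is polystable.
2. For $1\le p\le\infty$, with the pointwise Hilbert–Schmidt norm,
$$\inf_h\|K_h+\mu(E)\,\mathrm{id}\|_p=\Big(\sum_j(\mu_j-\mu(E))^2\Big)^{1/2}.$$
In particular, approximate Einstein metrics exist exactly when $E$ is semistable.
3. The flow $\frac12h^{-1}\partial_th=K_h+\mu(E)\,\mathrm{id}$ exists for all time from any initial metric. The ordered eigenvalues of $-K_{h_t}$ converge in $L^2$ to $\mu_1,\dots,\mu_n$. If $E$ is polystable, $h_t$ converges in $C^\infty$ to an Einstein metric.

If $D$ is flat and $L=i\Lambda_g\partial\bar\partial$, then $K_h=i\Lambda_gG_h$, and $\deg$ is a positive multiple of Lübke's degree [Lü, Lemmas 2.4 and 2.6]. Lübke's theorem is this special case of part 1.

*Remark on a sign.* The arXiv text of [Lü] defines stability by the opposite inequality. This comes from a sign slip in the proof of its Proposition 3.12, where the off-diagonal entry $A^*$ of the operator $\delta$ should be $-A^*$. The inequality used here is forced by formula (15) below, and it agrees with the vanishing theorem [Lü, Proposition 3.6].

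### 1.3 Hadamard bundles

Let $Y$ be a Hadamard manifold, that is, complete, simply connected and of nonpositive sectional curvature. No lower curvature bound is assumed. Let $\mathcal Y\to M$ be the bundle with fibre $Y$ associated with a principal $\operatorname{Isom}(Y)$-bundle carrying any connection.

A section $u$ has covariant derivatives $D_Zu$ in $T_u=u^*T^{\rm vert}\mathcal Y$, and $T_u$ has an induced metric connection $\nabla$. Write $D_i=D_{X_i}$ and $\nabla_i=\nabla_{X_i}$. Put
$$\tau(u)=\sum_i(\nabla_i+a_i)D_iu .$$
Sections are smooth unless stated otherwise. We call $u$ *harmonic* if $\tau(u)=0$. If $L=g^{pq}\partial_p\partial_q+b^p\partial_p$ in coordinates, then $\tau(u)=g^{pq}\nabla_pD_qu+b^pD_pu$, so $\tau$ does not depend on how $L$ is written.

A *horizontal path* is a concatenation of integral curves of the fields $\pm X_i$. Identify $Y$ with the fibre over a point $x_0$. Let $\Gamma\subset\operatorname{Isom}(Y)$ be the group of parallel transports along horizontal loops at $x_0$. Transport along horizontal paths carries each $\Gamma$-invariant object in $Y$, or in its visual boundary $\partial Y$, to a well-defined object in every fibre.

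For a fixed point $\xi\in(\partial Y)^\Gamma$, let $b_\xi$ be the fibrewise Busemann function. It is defined up to a constant on each fibre, and $-\nabla b_\xi$ points towards $\xi$. Define
$$B_\xi(u)=\sum_i\operatorname{Hess}b_\xi(D_iu,D_iu)+db_\xi(\tau(u)),\qquad w(\xi)=\int B_\xi(u).$$
By (3) below, the *weight* $w(\xi)$ does not depend on $u$. Put
$$\lambda=\sup\big(\{0\}\cup\{-w(\xi):\xi\in(\partial Y)^\Gamma\}\big).$$

Call $\mathcal Y$ *polystable* if $Y$ contains a nonempty closed convex $\Gamma$-invariant set with an isometric splitting $\Sigma=\mathbb R^l\times\Sigma'$, $l\ge0$, such that:

* $\Gamma$ acts diagonally, and by translations on $\mathbb R^l$;
* $w=0$ on $\partial\mathbb R^l$, and $w>0$ on $(\partial\Sigma')^\Gamma$.

This is a weighted version of Labourie's reductivity condition.

**Theorem B.**

1. $\inf_u\|\tau(u)\|_p=\lambda$ for all $1\le p\le\infty$.
2. For every section $v$, the flow $\partial_tu=\tau(u)$, $u_0=v$, exists for all time, and $\|\tau(u_t)\|_\infty\to\lambda$. If a harmonic section exists, $u_t$ converges in $C^\infty$ to a harmonic section.
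3. If $\lambda>0$, exactly one $\xi$ has $w(\xi)=-\lambda$. If $c_x$ is the unit-speed ray from $v(x)$ to $\xi(x)$, then
$$\sup_x d\big(u_t(x),c_x(\lambda t)\big)=o(t),\qquad \|\tau(u_t)+\lambda\nabla b_\xi(u_t)\|_2\to0 .$$
4. If $\mathcal Y$ is polystable, it has a harmonic section. The converse holds if $Y$ is real analytic (for example symmetric) or has negative sectional curvature.

I do not claim the converse in part 4 for all smooth $Y$. For maps to closed manifolds, however, the next theorem needs no extra hypothesis.

### 1.4 Maps

Let $N$ be a closed manifold of nonpositive sectional curvature, with universal cover $Y$. Let $f:M\to N$ be continuous. Let $\mathcal Z$ be the centraliser of $f_*\pi_1M$ in $\pi_1N$.

For $1\ne z\in\mathcal Z$, the group $f_*\pi_1M$ fixes the forward endpoint $z^+$ of the axes of $z$. Hence
$$\chi_z(\gamma)=b_{z^+}(f_*(\gamma)y)-b_{z^+}(y)$$
is independent of $y\in Y$ and defines a class $\chi_z\in H^1(M;\mathbb R)$.

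**Theorem C.** The map $f$ is homotopic to a map $u$ with $\tau(u)=0$ if and only if $\mathfrak a(\chi_z)=0$ for all $1\neq z\in\mathcal Z$. In that case the heat flow from any smooth map in the class converges in $C^\infty$.

The condition holds for all $N$ and $f$ in each of the following cases:

* $L$ is symmetric with respect to a smooth positive measure. This covers sub-Riemannian manifolds of any step.
* $L=i\Lambda_g\partial\bar\partial$, where $g$ is any Hermitian metric on a complex manifold that admits a Kähler metric.

### 1.5 What is new

To my knowledge, Theorems A–C are new apart from special cases such as those in §1.1. Already on Hermitian manifolds, A.1 removes flatness from Lübke's theorem, A.2 and A.3 treat bundles with no Einstein metric, and C replaces the sufficient condition of Jost–Yau by an exact one.

Several ideas are borrowed. The flow and its monotonicity properties come from [ES, Ha]. The perturbed equation in §4 is modelled on Uhlenbeck–Yau [UY], and estimate (12) on [JY]. Formulas like B.1 are known in variational settings [AB, Xi, HS]. The ray approximation in B.3 is in the spirit of [KM].

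The main new steps are the gradient bound in arbitrary step (§3, Step 4), the weight inequality (§4), and the proof that the limiting speed of the flow is independent of the initial section (§5.2).

## 2. Preliminaries

We use the following standard facts.

**(F1)** [Hö] For some $\kappa>0$, $\|f\|_{H^\kappa}\le C(\|f\|_2+\sum\|X_if\|_2)$. The operator $L$ is hypoelliptic.

**(F2)** [Hö, Bo] The Markov semigroup $P_t=e^{tL}$ has a smooth, strictly positive kernel for $t>0$. By Doeblin's argument, $m$ exists, is unique, has a smooth positive density, and
$$\Big\|P_tf-\int f\Big\|_\infty\le Ce^{-ct}\|f\|_\infty .$$
Also $c\int f\le P_tf\le C\int f$ for $f\ge0$ and $1\le t\le2$. Every smooth function of mean zero is $L$ of a smooth function.

**(F3)** (Chow's theorem; see [Su].) For a word $I=(i_1,\dots,i_j)$ and $\mathbf t\in\mathbb R^j$, let $\phi_{I,\mathbf t}$ be the composition of the flows of $X_{i_1},\dots,X_{i_j}$ for times $t_1,\dots,t_j$. For any $x,x'\in M$, some map $\mathbf t\mapsto\phi_{I,\mathbf t}(x)$ takes the value $x'$ at a point where it is a submersion.

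Write $\Pi_{I,\mathbf t}$ for parallel transport along these paths. Local sections of the submersions give smooth local trivialisations of $\mathcal Y$ in which all $\Gamma$-invariant objects are constant.

**(F4)** [HI] Busemann functions are convex and $C^2$, with unit gradient. Moreover $\operatorname{Hess}b_\xi(V,V)=-\langle J'(0),V\rangle$, where $J$ is the unique bounded Jacobi field along the ray to $\xi$ with $J(0)=V$.

### Distance identities

Along a path in $M$, parallel transport identifies the fibres. It turns $u$ into a curve in a single fibre, called its *development*. Then $Du$ becomes the velocity of this curve and $\nabla$ the Levi-Civita derivative along it.

Apply the chain rule to the developments along the $X_i$. For sections $u,v$, with $r=d(u,v)$ and $\log=\exp^{-1}$, we get
$$\tfrac12Lr^2=\mathcal I(u,v)-\langle\log_uv,\tau(u)\rangle-\langle\log_vu,\tau(v)\rangle. \tag{1}$$
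Here $\mathcal I(u,v)$ is the sum over $i$ of the Hessian of $\frac12d^2$ on $Y\times Y$, evaluated on $(D_iu,D_iv)$. The second variation formula gives
$$\mathcal I(u,v)\ge\sum_i(|D_iu|-|D_iv|)^2. \tag{2}$$
Likewise $b_\xi(u)-b_\xi(v)$ is a well-defined $C^2$ function on $M$, and
$$L\big(b_\xi(u)-b_\xi(v)\big)=B_\xi(u)-B_\xi(v). \tag{3}$$

### Commutation identities

Let $\mathrm{Rm}$ be the curvature tensor of the fibre. Let $\Omega$ be the curvature of the connection, a 2-form with values in fibrewise Killing fields. The structure equations are
$$\begin{aligned}\nabla_XD_Zu-\nabla_ZD_Xu-D_{[X,Z]}u&=\Omega(X,Z)(u),\\ ([\nabla_X,\nabla_Z]-\nabla_{[X,Z]})V&=\mathrm{Rm}(D_Xu,D_Zu)V+\nabla^Y_V\Omega(X,Z).\end{aligned}\tag{4}$$
For a family of sections with parameter $s$, no $\Omega$ terms occur in the $s$ direction. Therefore $\nabla_s\tau(u)=\mathcal J(\partial_su)$, where
$$\mathcal JV=\sum_i\big((\nabla_i+a_i)\nabla_iV+\mathrm{Rm}(V,D_iu)D_iu\big).$$
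The symmetric form
$$q(V,V')=\sum_i\big(\langle\nabla_iV,\nabla_iV'\rangle-\langle\mathrm{Rm}(V,D_iu)D_iu,V'\rangle\big)$$
is nonnegative. With $c_i=a_i-\operatorname{div}_mX_i$, we have
$$\tfrac12L|V|^2=\langle\mathcal JV,V\rangle+q(V,V), \tag{5}$$
$$\int\langle\mathcal JV,V'\rangle=-\int q(V,V')+\sum_i\int c_i\langle\nabla_iV,V'\rangle. \tag{6}$$

## 3. The heat flow

**Proposition 1.** For any section $v$ and any $\varepsilon\ge0$, the problem
$$\partial_tu=\tau(u)+\varepsilon\log_uv,\qquad u_0=v,$$
has a unique smooth solution on $M\times[0,\infty)$. It satisfies
$$\|\partial_tu\|_\infty\le e^{-\varepsilon t}\|\tau(v)\|_\infty.$$
A smooth family of sections $v$ parametrised by $S^1$ gives a smooth family of solutions. If a solution stays in a compact subset of $\mathcal Y$, it is bounded in every $C^s$, uniformly in $t$.

*Proof.* **Step 1: local existence and continuation.** Write $u=\exp_vU$. Add a complement to $T_v$ to obtain a trivial bundle, and impose a linear heat equation with zero initial data on the complement. The problem becomes a system for a vector-valued function:
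$$\partial_tU-\sum X_i^2U=\mathcal N(U).$$
Here $\mathcal N(U)$ is a smooth function of $x$, $U$ and $XU=(X_1U,\dots,X_kU)$.

Let $s>\frac12\dim M+1$ be an integer, and let $\Psi=(1-\Delta)^{s/2}$ for an auxiliary Riemannian metric. We have
$$[\Psi,X_i^2]=2[\Psi,X_i]X_i+[X_i,[\Psi,X_i]],$$
and both commutators on the right have order $s$. So solutions of the linear equation $\partial_tU-\sum X_i^2U=f$ satisfy
$$\frac d{dt}\|U\|_{H^s}^2+\|XU\|_{H^s}^2\le C\|U\|_{H^s}^2+2\|U\|_{H^s}\|f\|_{H^s}.$$
The same estimate holds uniformly after adding a small multiple of $\Delta$. This gives solvability of the linear equation for $f\in L^1([0,T],H^s)$.

The Moser inequalities [Ta, Ch. 13] give
$$\|\mathcal N(U)\|_{H^s}\le C(1+\|U\|_{H^s}+\|XU\|_{H^s}),$$
where $C$ depends on $U$ only through $\|U\|_{C^1}$. For $U,U'$ bounded in $H^s$, they also give
$$\|\mathcal N(U)-\mathcal N(U')\|_{H^s}\le C\|X(U-U')\|_{H^s}+C(1+\|XU\|_{H^s}+\|XU'\|_{H^s})\|U-U'\|_{H^s}.$$
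Use the norm $\sup_{t\le T}\|U\|_{H^s}+\|XU\|_{L^2([0,T],H^s)}$. Integrating the last two estimates in time gains a factor $\sqrt T$. The contraction principle therefore gives a unique solution, for a time depending only on the $H^s$ norm of the initial data. It satisfies
$$\frac d{dt}\|U\|_{H^s}^2+\tfrac12\|XU\|_{H^s}^2\le C(1+\|U\|_{H^s}^2),\qquad C=C(s,\|U\|_{C^1}). \tag{7}$$
Since $s$ is arbitrary, the solution is smooth, and it continues as long as $\|U\|_{C^1}$ stays bounded.

**Step 2: the speed.** The field $V=\partial_tu$ satisfies $\nabla_tV=\mathcal JV+\varepsilon\nabla_t\log_uv$. The Hessian of $\frac12d(\cdot,v)^2$ is at least $1$, so $\langle\nabla_t\log_uv,V\rangle\le-|V|^2$. By (5),
$$(\partial_t-L)|V|^2\le-2\varepsilon|V|^2 . \tag{8}$$
The maximum principle gives the speed bound. In particular, $u$ stays in a compact set on bounded time intervals.

**Step 3: the gradient on bounded intervals.** Choose finitely many vector fields $Z_j$ that span $TM$ everywhere, and set
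$$\mathcal E=1+\sum_j|D_{Z_j}u|^2,\qquad Q=\sum_{i,j}|\nabla_iD_{Z_j}u|^2.$$
Suppose $u$ stays in a given compact set. For $X=X_i$ and $Z=Z_j$, (4) gives
$$\nabla_Z\nabla_XD_Xu=\nabla_X\nabla_XD_Zu+\mathrm{Rm}(D_Zu,D_Xu)D_Xu+2\nabla_XD_{[Z,X]}u+O(\sqrt{\mathcal E}).$$
Expanding $[Z,X]$ in the $Z_j$, we obtain $\nabla_tD_Zu=\mathcal J(D_Zu)+O(\sqrt{\mathcal E}+\sqrt Q)$. By (5) and Young's inequality,
$$(\partial_t-L)\mathcal E\le-Q+C\mathcal E. \tag{9}$$
Thus $\mathcal E$ is bounded on bounded time intervals, and the solution is global.

Steps 1–3 do not use the bracket condition. Applying them on $M\times S^1$ proves the statement about families.

**Step 4: uniform bounds.** Suppose $u$ stays in one compact set for all time. Then (9) holds with a fixed constant, and $\tau(u_t)$ is uniformly bounded by Step 2. Integrating (1) and using (2) gives
$$\sum_i\|D_iu_t\|_2\le C\quad\text{for all }t. \tag{10}$$

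Let $A^2$ be the maximum of $\mathcal E$ on $M\times[0,T]$, attained at time $t_1$. We bound $A\geq 1$ independently of $T$. By Step 3 we may assume $t_1\ge2$.

Integrating (9) over $M\times[t_1-2,t_1-1]$ yields a time $t$ in this interval with $\int Q(t)\le CA^2$. At that time, (9) and (F2) give
$$A^2\le C\int\mathcal E(t)\le C(1+\|U(t)\|_{H^1}^2).$$
By the chain rule,
$$|Z_jU|\le C\sqrt{\mathcal E},\qquad |X_iZ_jU|\le C\big(\sqrt Q+(1+|D_iu|)\sqrt{\mathcal E}\big).$$
With (10), this gives $\|X_iZ_jU(t)\|_2\le CA$. Applying (F1) to each $Z_jU$ gives $\|U(t)\|_{H^{1+\kappa}}\le CA$. Since $U$ is bounded, interpolation gives $\|U(t)\|_{H^1}\le CA^{1/(1+\kappa)}$. Hence $A\le CA^{1/(1+\kappa)}$, and $A$ is bounded.

Now (7) holds with a constant independent of time. Applying (F1) to $\Psi U$ and interpolating gives $\|U\|_{H^s}^2\le\eta\|XU\|_{H^s}^2+C_\eta$ for every $\eta>0$. So (7) implies
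$$\frac d{dt}\|U\|_{H^s}^2+\|U\|_{H^s}^2\le C.$$
All Sobolev norms are therefore uniformly bounded. ∎

## 4. A destabilising point at infinity

Fix a section $v$. For $\varepsilon>0$, the flow of Proposition 1 has exponentially decaying speed. It therefore stays in a compact set and converges in $C^\infty$ to a section $u^\varepsilon$ with
$$\tau(u^\varepsilon)=-\varepsilon\log_{u^\varepsilon}v .$$
Put $r_\varepsilon=d(u^\varepsilon,v)$ and $R_\varepsilon=\max r_\varepsilon$. Then
$$\|\tau(u^\varepsilon)\|_\infty=\varepsilon R_\varepsilon\le\|\tau(v)\|_\infty.$$

The next lemma lets us pass to the limit without a uniform bound on $Du^\varepsilon$.

**Lemma 2.** Let $p\in Y$ and $V\in T_pY$. Let $y_j\to\xi\in\partial Y$, and let $V_j\in T_{y_j}Y$ be arbitrary. With $r_j=d(p,y_j)$,
$$\liminf_j\frac1{r_j}\operatorname{Hess}(\tfrac12d^2)\big((V,V_j),(V,V_j)\big)\ge\operatorname{Hess}b_\xi(V,V).$$

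*Proof.* Let $c_j$ be the unit-speed geodesic from $p$ to $y_j$. Let $J_j$ be the Jacobi field along it with end values $V$ and $V_j$. The $j$-th term on the left equals
$$\int_0^{r_j}\big(|J_j'|^2-\langle\mathrm{Rm}(J_j,c_j')c_j',J_j\rangle\big)\,ds.$$
We may assume these numbers converge to a finite limit $\ell$.

Then $J_j$ is uniformly bounded on $[0,1]$. By the Jacobi equation so is $J_j''$, and hence $J_j'(0)$ is bounded. A subsequence converges on compact intervals to a Jacobi field $J$ along the ray $c$ from $p$ to $\xi$. It satisfies $J(0)=V$ and, because the integrands are nonnegative,
$$\int_0^\infty\big(|J'|^2-\langle\mathrm{Rm}(J,c')c',J\rangle\big)\,ds\le\ell .$$
In particular $|J(s)|\le|V|+\sqrt{\ell s}$. Since $|J|$ is convex, it is bounded.

The last integrand is the second derivative of the bounded convex function $\frac12|J|^2$. Its integral is therefore $-\langle J'(0),V\rangle$, which equals $\operatorname{Hess}b_\xi(V,V)$ by (F4). ∎

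**Proposition 3.** Suppose $R_\varepsilon\to\infty$ along a sequence $\varepsilon\to0$. Then there are a subsequence and $\xi\in(\partial Y)^\Gamma$ such that $u^\varepsilon(x)\to\xi(x)$ for almost every $x$, and
$$w(\xi)\le-\lim\varepsilon R_\varepsilon .$$

*Proof.* Write $u,r,R$ for $u^\varepsilon,r_\varepsilon,R_\varepsilon$. We may assume that $\varepsilon R$ converges. By (1),
$$\tfrac12Lr^2=\mathcal I(u,v)+\varepsilon r^2-\langle\log_vu,\tau(v)\rangle. \tag{11}$$
Integrating and using (2) gives
$$\sum_i\|D_iu\|_2^2\le CR. \tag{12}$$

*Convergence to infinity.* The function $f=1-r^2/R^2$ is nonnegative and vanishes somewhere. By (11), $Lf\le C/R$, so $P_1f\le f+C/R$. Evaluate this at a zero of $f$ and use (F2). We get $\int f\le C/R$, so $r/R\to1$ in $L^2$.

Put $U_\varepsilon=R^{-1}\log_vu$. The map $\log_py$ is 1-Lipschitz in $y$. Its covariant derivative in $p$ is $-\operatorname{Hess}\frac12d(\cdot,y)^2$, which has norm at most $C(1+d(p,y))$ for $p$ in a compact set. Indeed, if $d(p,y)\ge1$ and $y'\in[p,y]$ is at distance 1 from $p$, the triangle inequality gives $0\le\operatorname{Hess}d(\cdot,y)\le\operatorname{Hess}d(\cdot,y')$ at $p$. Therefore
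$$|\nabla_iU_\varepsilon|\le C+|D_iu|/R.$$
By (12), (F1) and Rellich's theorem, a subsequence of $U_\varepsilon$ converges in $L^2$ and almost everywhere to a unit vector field $U_\infty$. Thus $u(x)\to\xi(x)$ almost everywhere, where $\xi(x)$ is the endpoint of the ray with initial velocity $U_\infty(x)$.

*The limit is parallel.* Let $\phi_t$ be the flow of $X_i$, and $\Pi_t$ the parallel transport along it. For fixed $t$,
$$d\big(\Pi_tu(x),u(\phi_tx)\big)\le\Big|\int_0^t|D_iu|(\phi_sx)\,ds\Big|.$$
By (12) the right side has $L^2$ norm $O(\sqrt R)$. Along a further subsequence it is $o(R)$ almost everywhere. Both points are at distance $(1+o(1))R$ from $v(\phi_tx)$, so they have the same limit at infinity. Composing flows, we find that for every $I$ and $\mathbf t$,
$$\Pi_{I,\mathbf t}\,\xi(x)=\xi(\phi_{I,\mathbf t}x)\quad\text{for almost every }x. \tag{13}$$

By Fubini's theorem there is a point $x$ at which this equality holds for every $I$ and almost every $\mathbf t$. Given $x'\in M$, use (F3) to choose local coordinates $\mathbf t=\mathbf t(y,z)$ with $\phi_{I,\mathbf t(y,z)}x=y$ for $y$ near $x'$. For a suitable fixed $z$, we then have $\xi(y)=\Pi_{I,\mathbf t(y,z)}\xi(x)$ for almost every such $y$.

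Hence $\xi$ has a continuous representative. For this representative (13) holds everywhere, so $\xi$ is given by a point of $(\partial Y)^\Gamma$.

*The weight.* Integrate (11) and divide by $R$:
$$0=\int\frac{\mathcal I(u,v)}R+\varepsilon R\int\frac{r^2}{R^2}-\int\langle U_\varepsilon,\tau(v)\rangle .$$
Apply Fatou's lemma and Lemma 2 to the first term. Since $U_\infty=-\nabla b_\xi(v)$, the limit gives $0\ge\int B_\xi(v)+\lim\varepsilon R$. ∎

## 5. Proof of Theorem B

### 5.1 The infimum

Since $B_\xi(u)\ge-|\tau(u)|$, every section satisfies $\lambda\le\|\tau(u)\|_1\le\|\tau(u)\|_p$.

If $\liminf_{\varepsilon\to0}R_\varepsilon<\infty$, then $\inf_\varepsilon\|\tau(u^\varepsilon)\|_\infty=0$, and so $\lambda=0$. Otherwise Proposition 3 gives a subsequence and a point $\xi$ with
$$\lambda\le\lim\|\tau(u^\varepsilon)\|_\infty\le-w(\xi)\le\lambda.$$
This proves part 1. It also shows that the weight $-\lambda$ is attained when $\lambda>0$.

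### 5.2 The limiting speed and convergence

Let $\Phi_t$ denote the flow with $\varepsilon=0$. By (8), $\|\tau(\Phi_tv)\|_2$ decreases to a limit $\ell(v)$. We claim that $\ell(v)$ does not depend on $v$.

Using fibrewise geodesics, put any two given sections in a smooth family $v_\theta$, $\theta\in S^1$. Set $u=\Phi_tv_\theta$, $V=\partial_tu$ and $J=\partial_\theta u$. Then $\nabla_tV=\mathcal JV$ and $\nabla_tJ=\mathcal JJ$. Integrating (5) gives, uniformly in $\theta$,
$$\int_0^\infty\!\!\int\big(q(V,V)+q(J,J)\big)\,dm\,dt\le C.$$
Also $\nabla_\theta V=\mathcal JJ$, and $\|V\|_2\le C$. So (6) gives
$$\big|\partial_\theta\|V\|_2^2\big|\le\int\big(q(V,V)+q(J,J)\big)+C\Big(\int q(J,J)\Big)^{1/2}.$$
The average of the right side over $t\in[0,T]$ is $O(T^{-1/2})$. Integrating in $\theta$ and letting $T\to\infty$ proves the claim.

For every section $v'$ we now have $\lambda\le\ell(v)=\ell(v')\le\|\tau(v')\|_2$. By part 1, $\ell(v)=\lambda$. By (8), $|\tau(u_{t+s})|^2\le P_s|\tau(u_t)|^2$. Letting first $s$ and then $t$ tend to infinity, (F2) gives $\|\tau(u_t)\|_\infty\to\lambda$.

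Write $d_\infty(u,u')=\max_Md(u,u')$. For two solutions of the flow, (1) and (2) give $(\partial_t-L)\,d(u_t,u_t')^2\le0$. Thus $\Phi_t$ does not increase $d_\infty$.

Suppose that $\lambda=0$ and that $u_t$ stays in a compact set. By Proposition 1, some sequence $u_{t_j}$ with $t_j\to\infty$ converges smoothly to a section $u_\infty$, and $\tau(u_\infty)=0$. Since $d_\infty(u_t,u_\infty)$ is nonincreasing, the whole flow converges uniformly. By the uniform bounds, it converges in $C^\infty$.

If a harmonic section exists, then $\lambda=0$ and every solution stays at bounded distance from it. This proves part 2.

We also obtain a criterion:
$$\liminf_{\varepsilon\to0}R_\varepsilon<\infty\quad\Longrightarrow\quad\text{a harmonic section exists.} \tag{14}$$
Indeed, in this case $\lambda=0$, and
$$d_\infty(\Phi_tv,v)\le d_\infty(\Phi_tv,\Phi_tu^\varepsilon)+d_\infty(\Phi_tu^\varepsilon,u^\varepsilon)+R_\varepsilon\le2R_\varepsilon+t\varepsilon R_\varepsilon.$$
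Letting $\varepsilon\to0$ along a suitable sequence bounds $\Phi_tv$ independently of $t$. So the flow converges to a harmonic section.

### 5.3 The unstable case

Let $w(\xi)=-\lambda<0$, and put $f_t=b_\xi(u_t)-b_\xi(v)$. By (3), $(\partial_t-L)f_t\le B_\xi(v)$. So (F2) gives
$$f_t\le\int_0^tP_sB_\xi(v)\,ds\le-\lambda t+C.$$
By part 2, $d_\infty(u_t,v)\le\lambda t+o(t)$.

Let $c$ be the ray from a point $p$ to $\xi$. Apply the CAT(0) inequality to the triangle $p,y,c(T)$ and let $T\to\infty$. This gives
$$d(y,c(s))^2\le d(y,p)^2+2s\big(b_\xi(y)-b_\xi(p)\big)+s^2.$$
Taking $p=v(x)$, $y=u_t(x)$ and $s=\lambda t$ gives $d(u_t(x),c_x(\lambda t))=o(t)$, uniformly in $x$. Distinct rays from one point diverge at least linearly, so $\xi$ is unique.

Finally, $\int db_\xi(\tau(u_t))\le w(\xi)=-\lambda$. Hence
$$\|\tau(u_t)+\lambda\nabla b_\xi(u_t)\|_2^2\le\|\tau(u_t)\|_2^2-\lambda^2\to0.$$
This proves part 3.

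### 5.4 Polystability implies existence

We first make two observations. They apply to any nonempty closed convex invariant set $\Sigma=\mathbb R^l\times\Sigma'$ on which $\Gamma$ acts diagonally, by translations on $\mathbb R^l$.

(i) *There is a smooth section $v$ with $v(x)\in\Sigma_x$ for all $x$.* Such sections exist locally by (F3). Take their fibrewise centre of mass, weighted by a partition of unity.

(ii) *If $u$ takes values in $\Sigma$ and $\zeta\in\partial\mathbb R^l$, then $B_\zeta(u)=db_\zeta(\tau(u))=-B_{-\zeta}(u)$.* Indeed, $b_\zeta+b_{-\zeta}$ is constant on $\Sigma$, and its gradient vanishes there. Its Hessian therefore vanishes on the velocity of any smooth curve in $\Sigma$. Both Hessians are nonnegative, so each vanishes on $D_iu$.

Now let $\Sigma$ be as in the definition of polystability. Construct $u=u^\varepsilon$ from a section $v$ as in (i).

*The section $u$ takes values in $\Sigma$.* Suppose that $d(u(x),\Sigma_x)$ has a positive maximum $d_0$, attained at $x$. By convexity there is a tangent vector $\nu$ at $u(x)$ with
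$$d(y,\Sigma_x)\ge d_0+\langle\nu,\log_{u(x)}y\rangle$$
for all $y$ in the fibre. Let $\sigma_i$ be the development of $u$ along the integral curve of $X_i$ through $x$. Then $\langle\nu,\log_{u(x)}\sigma_i(t)\rangle\le0$, with equality at $t=0$. Hence, at $x$,
$$\langle\nu,D_iu\rangle=0,\qquad\langle\nu,\nabla_iD_iu\rangle\le0,$$
and so $\langle\nu,\tau(u)\rangle\le0$. But taking $y=v(x)$ gives $\langle\nu,\tau(u)\rangle=-\varepsilon\langle\nu,\log_uv\rangle\ge\varepsilon d_0$, a contradiction.

*Its $\mathbb R^l$ component is bounded.* For $\zeta\in\partial\mathbb R^l$, put $f=b_\zeta(u)-b_\zeta(v)$. Since $b_\zeta$ is affine on $\Sigma$, we have $db_\zeta(\tau(u))=\varepsilon f$. By (3) and (ii), $(\varepsilon-L)f=B_\zeta(v)$. Therefore
$$f=\int_0^\infty e^{-\varepsilon t}P_tB_\zeta(v)\,dt.$$
The function $B_\zeta(v)$ has mean $w(\zeta)=0$, so (F2) bounds $f$ independently of $\varepsilon$.

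If $R_\varepsilon\to\infty$, these two facts force the point $\xi$ of Proposition 3 to lie in $(\partial\Sigma')^\Gamma$. It has $w(\xi)\le0$, which contradicts polystability. So (14) gives a harmonic section.

### 5.5 Existence implies polystability

Assume that $Y$ is real analytic or negatively curved. Let $u$ be harmonic and put $y=u(x_0)$. All weights are then nonnegative.

Among the flats through $y$ whose boundary is fixed pointwise by $\Gamma$, choose one, $F$, of maximal dimension $l\ge0$. The union $\Sigma$ of all flats parallel to $F$ is closed and convex, and splits as $\mathbb R^l\times\Sigma'$ [BGS, §2].

For $\gamma\in\Gamma$, the convex function $d(\cdot,\gamma\,\cdot)$ is bounded on every line in $F$, hence constant on $F$. So $\gamma F$ is parallel to $F$. Thus $\Gamma$ preserves $\Sigma$ and its splitting. It acts on $\mathbb R^l$ by translations because it fixes $\partial F$. By (ii), $w(\zeta)=-w(-\zeta)$ on $\partial\mathbb R^l$, so $w=0$ there.

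Suppose that some $\xi\in(\partial\Sigma')^\Gamma$ has $w(\xi)=0$. Since $\tau(u)=0$ and $b_\xi$ is convex, $\operatorname{Hess}b_\xi(D_iu,\cdot)=0$ for all $i$. Let $c$ be the complete geodesic with $c(0)=y$ and $c(+\infty)=\xi$. We show that $\Gamma$ fixes $c(-\infty)$.

Given $\gamma\in\Gamma$, develop $u$ along a suitable horizontal loop to obtain a piecewise smooth curve $\sigma$ from $y$ to $\gamma y$. The field $T=-\nabla b_\xi$ is parallel along $\sigma$. The geodesics $s\mapsto\exp_{\sigma(t)}(sT)$ interpolate between $c$ and $\gamma c$, and all end at $\xi$. Their variation fields $J$ are bounded for $s\ge0$ and satisfy $J'(0)=0$. By convexity, $|J|^2$ is constant for $s\ge0$.

If $Y$ is analytic, it follows that $|J|^2$ is constant on $\mathbb R$. If $Y$ is negatively curved, $(|J|^2)''=0$ forces $J$ to be a constant multiple of the velocity, with the same conclusion. Hence $c$ and $\gamma c$ are at bounded distance, and $\gamma$ fixes $c(-\infty)$.

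The half-flat $\mathbb R^l\times c([0,\infty))\subset\Sigma$ extends to a flat $F'$ of dimension $l+1$. In the analytic case, this is because the identity $d(\exp_yV,\exp_yV')^2=|V-V'|^2$ extends from a half-space to its linear span. In the negatively curved case $l=0$, and $F'=c(\mathbb R)$.

Now $F'=\mathbb R^l\times c(\mathbb R)\subset\Sigma$. The group $\Gamma$ translates $\mathbb R^l$ and fixes both ends of $c$, so it fixes $\partial F'$ pointwise. This contradicts the maximality of $l$. Thus $w>0$ on $(\partial\Sigma')^\Gamma$, which proves part 4. ∎

## 6. Proof of Theorem A

**Degrees.** Changing $h$ to $h'$ changes $\operatorname{tr}(\pi_F\Theta_h(X_i))$ by $-\frac12X_i\log\det\big((h|_F)^{-1}h'|_F\big)$. So $\deg F$ is independent of $h$. The same applies to quotients, and degree is additive in exact sequences. By (F3), invariant subbundles correspond to subspaces of $E_{x_0}$ invariant under horizontal holonomy.

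Let $A_i:F^\perp\to F$ be the off-diagonal block of $D_{X_i}$. The off-diagonal blocks of $\Theta_h(X_i)$ are $\frac12A_i$ and $\frac12A_i^*$. The endomorphism $\nabla^h_{X_i}\pi_F$ is off-diagonal, with blocks $-\frac12A_i$ and $-\frac12A_i^*$. The Leibniz rule therefore gives
$$\deg F=-\int\operatorname{tr}(\pi_FK_h)-\frac12\sum_i\int|A_i|^2. \tag{15}$$
In particular, degrees of invariant subbundles are bounded above. The usual argument then gives the Harder–Narasimhan filtration and the inequality
$$\deg F\le\mu_1+\dots+\mu_{\operatorname{rk}F}. \tag{16}$$

**Normalisation.** By (F2), we can add an exact form to $\frac1n\operatorname{tr}\Theta_h$ to obtain a real 1-form $\alpha$ with $\delta\alpha=\mu(E)$. Replacing $D$ by $D-\alpha\cdot\mathrm{id}$ preserves the invariant subbundles, subtracts $\mu(E)$ from every slope, and adds $\mu(E)\,\mathrm{id}$ to every $K_h$. So we may assume $\mu(E)=0$. By (15) with $F=E$, the Einstein equation is then $K_h=0$.

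**The Hadamard bundle.** Let $\mathcal Y$ be the bundle of inner products on $E$. Identify a tangent vector $\dot h$ with the $h$-self-adjoint endomorphism $S=\frac12h^{-1}\dot h$, and put $|S|^2=\operatorname{tr}S^2$. The fibre is the symmetric space $Y=\mathbb R\times Y'$, where $Y'$ corresponds to trace-free $S$. Linear maps act diagonally, by translations on $\mathbb R$.

In a $D$-parallel frame along a curve, $\Theta_h=-\frac12h^{-1}\dot h$. In the same frame, both $\nabla^hS$ and the Levi-Civita derivative of $S$ equal $\dot S+[\frac12h^{-1}\dot h,S]$. Thus
$$D_ih=-\Theta_h(X_i),\qquad\tau(h)=K_h.$$

We use the standard description of $\partial Y$ [BH, II.10]. Let $S$ be a unit vector with eigenvalues $s_1\le\dots\le s_n$. Whenever $s_j<s_{j+1}$, let $F_j$ be the span of the first $j$ eigenvectors. The endpoint $\xi$ of the ray with velocity $S$ is equivalent to the data of the numbers $s_j$ and the flag $(F_j)$. It is fixed by $\Gamma$ exactly when the flag is invariant.

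In that case $db_\xi(D_ih)=\operatorname{tr}(S\,\Theta_h(X_i))$, and so $B_\xi(h)=\delta\operatorname{tr}(S\,\Theta_h)$. Since $\deg E=0$, this gives
$$w(\xi)=-\sum_{s_j<s_{j+1}}(s_{j+1}-s_j)\deg F_j. \tag{17}$$

**Part 1.** If $K_h=0$, then (15) gives $\deg F\le0$, with equality only if $F^\perp$ is also invariant. In the case of equality, $h$ restricts to an Einstein metric on both summands. Induction on the rank proves polystability.

Conversely, let $E$ be stable. By (17), $w=0$ on $\partial\mathbb R$ and $w>0$ on $(\partial Y')^\Gamma$. Theorem B.4, with $\Sigma=Y$, gives a metric with $K_h=0$. For polystable $E$, take the direct sum of such metrics.

**Part 2.** Write $\vec\mu=(\mu_1,\dots,\mu_n)$. By (16), (17) and summation by parts,
$$-w(\xi)\le-\sum_js_j\mu_j\le|\vec\mu|.$$
If $\vec\mu\ne0$, equality holds for the Harder–Narasimhan flag with $s_j=-\mu_j/|\vec\mu|$. So $\lambda=|\vec\mu|$, and Theorem B.1 applies.

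**Part 3.** Long-time existence, convergence in the polystable case, and the eigenvalue statement for $\lambda=0$ follow from Theorem B.2. If $\lambda>0$, the endomorphism $\lambda\nabla b_\xi(h_t)$ has the constant eigenvalues $\mu_j$. Ordered eigenvalues are Lipschitz functions of a self-adjoint endomorphism, so Theorem B.3 completes the proof. ∎

## 7. Proof of Theorem C

Take the flat bundle $\mathcal Y=\widetilde M\times_{f_*}Y$. Its sections are the equivariant maps $\tilde u:\widetilde M\to Y$. They descend to precisely the smooth maps homotopic to $f$. Chow's theorem on $\widetilde M$ shows that $\Gamma=f_*\pi_1M$.

For a fixed point $\xi$, the form $d(b_\xi\circ\tilde u)$ descends to a closed form $\beta$ on $M$ with $\delta\beta=B_\xi(u)$. Its periods are $b_\xi(f_*(\gamma)y)-b_\xi(y)$. In particular,
$$w(z^+)=\mathfrak a(\chi_z).$$

We use the Flat Torus Theorem [BH, II.7.1 and II.7.6]. An abelian subgroup $A\subset\pi_1N$ is isomorphic to some $\mathbb Z^l$. The intersection $\operatorname{Min}(A)$ of the minimal displacement sets of its elements is nonempty, closed and convex, and splits as $\mathbb R^l\times\Sigma'$. The group $A$ acts trivially on $\Sigma'$ and as a lattice of translations on $\mathbb R^l$. Isometries commuting with $A$ preserve this set and its splitting, and hence act by translations on $\mathbb R^l$.

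**Necessity.** If a harmonic map exists, all weights are nonnegative. Taking $A=\langle z\rangle$ shows that $\chi_{z^{-1}}=-\chi_z$. Hence $\mathfrak a(\chi_z)=0$.

**Sufficiency.** Let $A$ be a maximal abelian subgroup of $\mathcal Z$, and put $\Sigma=\operatorname{Min}(A)=\mathbb R^l\times\Sigma'$. By the period formula, $w$ on $\partial\mathbb R^l$ is the restriction of a linear form to the unit sphere. By hypothesis it vanishes in all lattice directions, so it vanishes identically.

We claim that $(\partial\Sigma')^\Gamma$ is empty. Suppose $c$ is a ray in $\{0\}\times\Sigma'$ whose endpoint is fixed by $\Gamma$. Let $\mathcal S$ be a finite generating set of $\langle\Gamma,A\rangle$. Then $d(c(j),\sigma c(j))$ is bounded for $\sigma\in\mathcal S$ and $j\in\mathbb N$.

Since $N$ is compact, there are $g_j\in\pi_1N$ such that the points $g_j^{-1}c(j)$ are bounded. By proper discontinuity, the elements $g_j^{-1}\sigma g_j$ lie in a finite set. Pass to a subsequence on which they are independent of $j$ for every $\sigma\in\mathcal S$, and let $j_0$ be its first index.

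Then $g_jg_{j_0}^{-1}$ commutes with $\Gamma$ and with $A$. By maximality it lies in $A$. So the points $c(j)$ of this subsequence stay at bounded distance from the orbit $A\cdot c(0)$. This is impossible, because $A$ acts trivially on $\Sigma'$.

Thus $\mathcal Y$ is polystable. Theorem B gives both existence and convergence.

**The two special cases.** Put $W=\sum c_iX_i$, with $c_i$ as in (6). Integration by parts gives
$$L=-\sum X_i^*X_i+W,\qquad\mathfrak a(\beta)=\int\beta(W),$$
where adjoints are taken in $L^2(m)$. If $L$ is symmetric for a smooth positive measure, that measure is a multiple of $m$. The real vector field $W$ is then a symmetric operator, so $W=0$ and $\mathfrak a=0$.

If $M$ admits a Kähler metric, every class in $H^1(M;\mathbb R)$ contains the real part $\beta$ of a closed holomorphic 1-form. Locally $\beta=d\varphi$ with $\varphi$ pluriharmonic. Hence $\delta\beta=i\Lambda_g\partial\bar\partial\varphi=0$ for every Hermitian metric $g$, and $\mathfrak a$ vanishes on $H^1(M;\mathbb R)$. ∎

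## References

[AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. A 308 (1983).

[BGS] W. Ballmann, M. Gromov, V. Schroeder, *Manifolds of Nonpositive Curvature*, Birkhäuser, 1985.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BL] I. Biswas, J. Loftin, *Hermitian–Einstein connections on principal bundles over flat affine manifolds*, arXiv:1109.5808.

[Bo] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969).

[Co] K. Corlette, *Flat G-bundles with canonical metrics*, J. Differential Geom. 28 (1988).

[Dn] S. Donaldson, *Twisted harmonic maps and the self-duality equations*, Proc. London Math. Soc. 55 (1987).

[Do] Y. Dong, *Eells–Sampson type theorems for subelliptic harmonic maps from sub-Riemannian manifolds*, arXiv:1903.04702.

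[ES] J. Eells, J. Sampson, *Harmonic mappings of Riemannian manifolds*, Amer. J. Math. 86 (1964).

[GSZ] J. Geng, Z. Shen, X. Zhang, *Hermitian–Poisson metrics on projectively flat complex vector bundles over non-compact Gauduchon manifolds*, arXiv:2507.10973.

[Ha] P. Hartman, *On homotopic harmonic maps*, Canad. J. Math. 19 (1967).

[HI] E. Heintze, H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977).

[Hö] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967).

[HS] H. Hirai, K. Sakabe, *Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems*, arXiv:2404.09746.

[JS] J. Jost, F. M. Şimşir, *Non-divergence harmonic maps*, arXiv:1011.3214.

[JY] J. Jost, S.-T. Yau, *A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry*, Acta Math. 170 (1993).

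[KM] A. Karlsson, G. Margulis, *A multiplicative ergodic theorem and nonpositively curved spaces*, Comm. Math. Phys. 208 (1999).

[La] F. Labourie, *Existence d'applications harmoniques tordues à valeurs dans les variétés à courbure négative*, Proc. Amer. Math. Soc. 111 (1991).

[Lo] J. Loftin, *Affine Hermitian–Einstein metrics*, Asian J. Math. 13 (2009).

[Lü] M. Lübke, *Flat connections, Higgs operators, and Einstein metrics on compact Hermitian manifolds*, arXiv:math/9908035.

[PZZ] C. Pan, C. Zhang, X. Zhang, *Projectively flat bundles and semi-stable Higgs bundles*, arXiv:1911.03593.

[Su] H. Sussmann, *Orbits of families of vector fields and integrability of distributions*, Trans. Amer. Math. Soc. 180 (1973).

[Ta] M. Taylor, *Partial Differential Equations III*, Springer, 1996.

[UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).

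[WZ] D. Wu, X. Zhang, *Harmonic metrics and semi-simpleness*, arXiv:2304.10800.

[Xi] M. Xia, *On sharp lower bounds for Calabi type functionals and destabilizing properties of gradient flows*, arXiv:1901.07889.
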